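\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{thm-restate}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\title{The Efficiency of a Profit-Maximizing Broker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies markets in which buyers and sellers trade only through a broker, who chooses the mechanism that maximizes her own profit. We ask what fraction of the first-best gains from trade such a market realizes when values and costs are independent and have monotone hazard rates (MHR). For one buyer and one seller, the tight fraction was known for uniform distributions, and a guarantee of $1/36$ was known for identically distributed MHR traders facing posted prices.

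We give three sets of results. First, we settle the bilateral problem: the broker's optimal mechanism always realizes at least $1/e$ of the first best, and this is tight. The proof rests on a new inequality: the \emph{sum} of the virtual values of two independent nonnegative MHR variables is nonnegative with probability at least $1/e$. Second, in every bipartite matching market with heterogeneous traders, the broker realizes at least $1/(e-1)^2\approx 0.339$ of the first best. The tight fraction is $1/(e-1)$ when costs are public, and $1/e^2$ under arbitrary downward-closed constraints. Finally, for posted prices and identically distributed traders, we replace $1/36$ by the exact constant $0.3446\ldots$.
\end{abstract}

\section{Introduction}

Dealers, online marketplaces and labor platforms buy from one side of a market and sell to the other. They set the rules of trade and keep the difference between what buyers pay and what sellers receive. Such a broker blocks some efficient trades, because doing so lowers the information rents that she pays on the remaining ones.

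\citet{MS83} characterized the broker's optimal mechanism in the same paper that proved their impossibility theorem. Trade takes place when the buyer's virtual value exceeds the seller's virtual cost. The worst-case efficiency of a \emph{benevolent} designer is now known exactly \citep{LQRW26,BLWZ26,LQW26}. Much less is known about the broker.

\citet{HHPS25} studied this question for one buyer and one seller. They showed that, without distributional assumptions, the broker may realize an arbitrarily small fraction of the first-best gains from trade. For uniform distributions, the tight fraction is $1/2$. For monotone hazard rate (MHR) distributions they proved a guarantee of $1/36$, provided that the traders are identically distributed and the broker is restricted to posted prices. The following example shows what can happen without these restrictions.

\begin{example}\label{ex:running}
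Let $A,A'$ be independent standard exponential variables and let $T>0$. The buyer's value is $v=\min\{A,T\}$ and the seller's cost is $c=T-\min\{A',T\}$. The first-best gains from trade are $\int_0^T e^{-t}e^{t-T}\dd t=Te^{-T}$.

If $T=1$, the broker trades only when $v=1$ and $c=0$. The realized gains are $e^{-2}$, a $1/e$ fraction of the first best, and she keeps all of them. If $T\ge2$, her profit is $(T+2e-4)e^{-T-2}$ and each trader's expected utility is $(T+e-3)e^{-T-2}$. As $T\to\infty$, her profit tends to a $1/e^2$ fraction of the first best, while the realized gains tend to a $3/e^2$ fraction.
\end{example}

The usual way to bound the efficiency of a profit maximizer is to bound her profit. Applying the argument of \citet{DRY15} to both sides of the market gives $1/e^2\approx0.135$, and Example~\ref{ex:running} shows that profit alone gives no more. This leaves two questions.
\begin{quote}
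\emph{What fraction of the first-best gains from trade does the broker's optimal mechanism guarantee for MHR traders? How much of this guarantee survives when many traders compete?}
\end{quote}
We answer the first question exactly. We answer the second up to a factor of $1.09$ for matching markets, and exactly for two variants of them.

\subsection{Our Contributions and Techniques}

Table~\ref{tab:results} summarizes the results. Outside its last row, the traders may all have different distributions.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
Setting & Earlier guarantee & Worst-case ratio & Theorem\\
\midrule
Bilateral trade & $1/e^2$\,$^{\dagger}$ & $1/e$ & \ref{thm:bilateral}\\
Matching markets & $1/e^2$\,$^{\dagger}$ & in $[1/(e-1)^2,\ 1/e]$ & \ref{thm:matching}\\
\quad with public costs & $1/e$\,$^{\dagger}$ & $1/(e-1)$ & \ref{thm:matching}\\
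\quad with downward-closed constraints & $1/e^2$\,$^{\dagger}$ & $1/e^2$ & \ref{thm:dc}\\
Posted prices, two i.i.d.\ traders & $1/36$ & $0.3446\ldots$ & \ref{thm:posted}\\
\bottomrule
\end{tabular}
\caption{Ratio of realized to first-best gains from trade under MHR. Entries marked $\dagger$ are profit bounds that follow from the method of \citet{DRY15}. The bound $1/36$ is due to \citet{HHPS25}.}
\label{tab:results}
\end{table}

\xhdr{Bilateral trade.}
Our main result is that Example~\ref{ex:running} with $T=1$ is a worst case. We prove more: for \emph{every} price $t$, conditional on $c<t<v$, the broker trades with probability at least $1/e$.

A classical lemma says that a nonnegative MHR variable has a nonnegative virtual value with probability at least $1/e$. Applying it to each trader gives $1/e^2$. We show that the second factor of $e$ is never lost (Theorem~\ref{thm:two}). The proof splits the type space at the best pair of posted prices. A potential function then shows that the trades missed inside the posted-price rectangle are made up by trades outside it.

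\xhdr{Matching markets.}
With many traders, the broker can displace an efficient trader by a less efficient one who demands a smaller rent. Her trades need not form a subset of the efficient ones, so the bilateral theorem cannot be applied edge by edge. We instead write her gains as an integral of matching numbers and divide it among the edges of the efficient matching. When a trader is displaced, her edge is credited with a share of the profit from the displacement. This gives $1/(e-1)^2$ for every bipartite graph, including double auctions. Under general downward-closed constraints the ratio falls to $1/e^2$.

\xhdr{Broker with posted prices.}
In the setting of the $1/36$ bound, we determine the worst-case ratio in closed form. The first-order conditions for the two prices reduce the problem to an inequality in the two acceptance probabilities.

\subsection{Related Work}

\xhdr{Profit-maximizing intermediaries.}
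The closest work is that of \citet{HHPS25}, described above. \citet{HPS26} study a broker who has a single sample from each distribution, and \citet{NYK14} approximate the broker's profit by simple fee schedules. \citet{LMX26} prove a tight welfare ratio of $1/(e-1)$ for a profit-maximizing platform with a continuum of MHR traders on each side. Example~\ref{ex:running} shows that this constant fails with finitely many traders.

\xhdr{Gains from trade without a broker.}
\citet{DMSW22} showed that a budget-balanced mechanism can obtain a constant fraction of the first best. The tight fraction is $1/2$ in bilateral trade \citep{LQRW26} and in matching markets \citep{BLWZ26}, and about $0.7249$ with MHR buyers \citep{LQW26}. We borrow from \citet{BRTW26} and \citet{LQW26} the device of fixing all types outside one edge of the efficient matching. They use it to design a mechanism that keeps a subset of these edges, whereas we must analyze the mechanism that the broker chooses.

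\xhdr{Revenue and welfare under MHR.}
The one-variable $1/e$ lemma appears in \citet{HMS08} and \citet{AGM09}. \citet{DRY15} show that optimal revenue is at least $1/e$ of optimal welfare in downward-closed auctions. For a seller who posts a price to a single MHR buyer, \citet{BM16} proved a $1/e$ guarantee for gains from trade, and \citet{Fei22} found the tight constant $1/(e-1)$. Our analysis of matching markets uses a version of Fei's inequality that keeps profit and rent separate.

\section{Preliminaries}

\subsection{The Brokered Market}

A \emph{matching market} is a finite bipartite graph on buyers $\cB$ and sellers $\cS$. Buyer $i$ wants one item and has value $v_i\ge0$. Seller $j$ has one item and cost $c_j\ge0$. These types are private and are drawn independently from known distributions. An outcome is a matching $M$, and its gains from trade are $\sum_{ij\in M}(v_i-c_j)$. All matchings are feasible, except in Section~\ref{sec:dc}. \emph{Bilateral trade} is the case of a single edge.

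The broker chooses a Bayesian incentive compatible and interim individually rational mechanism. She maximizes the expected payments from buyers minus the expected payments to sellers. We write $\GFT$ for the expected gains from trade of her mechanism, and
\[
\FB=\E\Big[\max_M\sum\nolimits_{ij\in M}(v_i-c_j)\Big]
\]
for the first best. The \emph{efficient matching} $M^*$ attains this maximum, with ties broken by a fixed order on matchings. We write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

\subsection{MHR Distributions and Virtual Types}

\begin{definition}
A real random variable $v$ is \emph{MHR} if $t\mapsto\Pr[v\ge t]$ is log-concave. A buyer is MHR if her value $v$ is MHR. A seller is MHR if $-c$ is MHR.
\end{definition}

For a distribution function $F$ with density $f$, these are the usual conditions: $(1-F)/f$ is nonincreasing for a buyer, and $F/f$ is nondecreasing for a seller. The definition also allows an atom at the highest value or the lowest cost. \emph{All traders in this paper are MHR.}

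Inverting the convex function $-\ln\Pr[v\ge t]$ shows that $v$ is MHR exactly when we can write $v=V(A)$, where $A$ is standard exponential and $V:(0,\infty)\to\mathbb R$ is concave and nondecreasing. Put $V(0)=V(0+)\ge-\infty$ and $\bar v=\sup V$, and let $V'$ be the right derivative. The \emph{virtual value} is
\[
\phi=\phi(A),\qquad\text{where }\phi(a)=V(a)-V'(a).
\]
It equals $v-(1-F(v))/f(v)$ when there is a density, and it equals $v$ at the atom. A seller's \emph{virtual cost} $\psi$ is minus the virtual value of $-c$. Thus $\phi\le v$ and $\psi\ge c$. Conditioning on $A>a_0$ replaces $V$ by $V(a_0+\cdot)$, so it preserves the MHR property and does not change virtual values.

\begin{lemma}[\citealp{Mye81,MS83}]\label{lem:myerson}
The broker's optimal profit is $\E[\max_M\sum_{ij\in M}(\phi_i-\psi_j)]$, where $M$ ranges over feasible matchings. Every optimal mechanism almost surely selects a matching that attains this maximum.
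\end{lemma}

The function $\phi(a)$ is strictly increasing until $V$ reaches $\bar v$, and equals $\bar v$ afterwards. So a virtual type has an atom only where it equals the true type. Almost surely, two matchings with the same virtual surplus therefore have the same gains from trade. Hence $\GFT$ does not depend on which optimal mechanism the broker uses.

\subsection{Facts about a Single Trader}

For an MHR variable $v$, let $S(t)=\Pr[v>t]$ and $P(t)=\Pr[\phi>t]$. For $t<\bar v$, define
\[
a(t)=\arg\max_{a\ge0}\,(V(a)-t)e^{-a},\qquad p(t)=V(a(t)),\qquad r(t)=p(t)-t>0.
\]
Here $p(t)$ is the monopoly price at cost $t$, and $r(t)$ is the markup. The \emph{pass-through rate} is $g(t)=p'(t)$. We set $g(t)=0$ if $t\ge\bar v$ or if the derivative does not exist.

\begin{restatable}{lemma}{lemSingle}\label{lem:single}
For $t<\bar v$, the maximizer $a(t)$ exists and is unique, and the following hold.
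\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi(a)<t$ for $a<a(t)$, and $\phi(a)>t$ for $a>a(t)$. Moreover, $P(t)=e^{-a(t)}$ and $\E[(\phi-t)^+]=r(t)P(t)$.
\item $V(a)\le p(t)+r(t)(a-a(t))$ for all $a\ge0$.
\item $p$ is nondecreasing, $r$ is nonincreasing, and both are $1$-Lipschitz. The function $a(\cdot)$ is locally Lipschitz, and $p'=ra'$ almost everywhere.
\end{enumerate}
In addition, for every real $t$:
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item $\E[(v-\phi)\one\{\phi>t\}]=\int_t^\infty Pg$.
\item $S(t)\le eP(t)$ and $\int_t^\infty S\le\int_t^\infty(e-1+g)P$.
\end{enumerate}
\end{restatable}

These facts are essentially known. The first inequality in (v) is the classical $1/e$ lemma, in the form for arbitrary supports stated by \citet{BFLMX25}. The second refines the bound of \citet{Fei22}. Appendix~\ref{apx:single} gives a proof that covers kinks and atoms.

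\section{Bilateral Trade}

In this section, we determine the worst-case efficiency of the broker with one buyer and one seller.

\begin{restatable}{theorem}{thmBilateral}\label{thm:bilateral}
In bilateral trade with MHR traders, $\GFT\ge\FB/e$. The constant is tight, even for atomless distributions with bounded support.
\end{restatable}

The theorem follows by applying the next inequality at every price level.

\begin{restatable}{theorem}{thmTwo}\label{thm:two}
Let $v_1,v_2\ge0$ be independent MHR variables with virtual values $\phi_1,\phi_2$. Then $\Pr[\phi_1+\phi_2\ge0]\ge1/e$.
\end{restatable}

\xhdr{Implications of Theorem~\ref{thm:two}.}
Taking $v_2=0$ recovers the classical lemma, so the second variable costs nothing in the worst case. If both supports start at zero, the virtual values have mean zero, and the statement resembles the inequality of \citet{Gru60} for log-concave densities. That inequality does not apply here, because the distribution of a virtual value can have gaps and an atom. Equality holds for $v_k=\min\{A_k,\ell_k\}$ whenever $\ell_1+\ell_2=1$.

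\xhdr{Proof overview of Theorem~\ref{thm:two}.}
Choose prices $t_1,t_2$ that maximize $(t_1+t_2)\Pr[v_1\ge t_1]\Pr[v_2\ge t_2]$, and scale so that $t_1+t_2=1$. Both prices are accepted with probability $e^{d-1}$ for some $d\ge0$. On this event the sum of virtual values may still be negative. We bound this loss using a parameter $\mu$ that measures how far the virtual values fall below the prices.

Conditional on acceptance, each virtual value has mean equal to the price. A virtual value that often falls below the price must therefore also rise above it, and it then compensates for some rejecting types of the other trader. A potential argument shows that these additional successes have relative mass at least $(\mu-d)/(1+d)$, which is enough. The formal proofs are in Appendices~\ref{apx:two} and~\ref{apx:bilateral}.

\section{Matching Markets}

In this section, we allow any number of buyers and sellers.

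\subsection{Arbitrary Bipartite Graphs}

\begin{restatable}{theorem}{thmMatching}\label{thm:matching}
In every matching market with MHR traders, $\GFT\ge\FB/(e-1)^2$. If all costs are deterministic, then $\GFT\ge\FB/(e-1)$, and this constant is tight.
\end{restatable}

\xhdr{Implications of Theorem~\ref{thm:matching}.}
The worst-case ratio over all matching markets lies between $0.338$ and $0.368$. Competition and misallocation therefore add little to the loss already present on a single edge. The second statement extends the constant of \citet{Fei22} from one buyer to many. In particular, Myerson's auction of identical items to heterogeneous unit-demand MHR bidders obtains at least $1/(e-1)$ of the optimal welfare.

\xhdr{Proof overview of Theorem~\ref{thm:matching}.}
At level $t$, consider the buyers with $\phi_i>t$ and the sellers with $\psi_j<t$. The broker's profit is the expected integral over $t$ of the size of a maximum matching among them. A trader accumulates rent, at her pass-through rate, at the levels where every maximum matching covers her.

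We divide these quantities among the edges of $M^*$. Once all other types are fixed, the share of an edge has an explicit lower bound on each of three intervals of levels. We compare it with the first-best gains of the edge by applying Lemma~\ref{lem:single}(v) to the seller and then to the buyer. The formal proof is in Appendix~\ref{apx:matching}.

\subsection{Downward-Closed Constraints}\label{sec:dc}

Now suppose that only a given nonempty family of matchings is feasible, and that this family is closed under deleting edges. Both the broker and the first best must respect the constraint.

\begin{restatable}{theorem}{thmDC}\label{thm:dc}
With MHR traders and a downward-closed constraint, $\GFT\ge\FB/e^2$, and this constant is tight.
\end{restatable}

For a benevolent designer, such constraints cause no loss beyond the bilateral worst case \citep{LQW26}. Theorems~\ref{thm:bilateral} and~\ref{thm:dc} show that no such reduction exists for a broker. The guarantee in Theorem~\ref{thm:dc} is the profit bound obtained by the method of \citet{DRY15}. Tightness comes from offering the broker a slightly more profitable alternative that carries no rent. The proof is in Appendix~\ref{apx:dc}.

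\section{Broker with Posted Prices}

In this section, we return to bilateral trade and restrict the broker to posted prices. She offers $p$ to the buyer and $q$ to the seller, and trade occurs if both accept. She chooses the prices to maximize $(p-q)\Pr[v\ge p]\Pr[c\le q]$. Write $\GFT_{\rm post}$ for the resulting expected gains.

No constant guarantee holds for general MHR traders. In Example~\ref{ex:running} with $T\ge1$, optimal prices satisfy $p-q=1$ and yield gains of at most $3e^{-T-1}$. We therefore adopt the assumption of \citet{HHPS25}.

\begin{assumption}\label{asp:sym}
The value and the cost have the same distribution function $F$, with a density $f$ that is positive on the interior of an interval support. The function $(1-F)/f$ is nonincreasing and $F/f$ is nondecreasing.
\end{assumption}

\begin{restatable}{theorem}{thmPosted}\label{thm:posted}
Under Assumption~\ref{asp:sym}, every profit-maximizing pair of prices satisfies $\GFT_{\rm post}\ge\rho\cdot\FB$, where
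\[
\rho=\frac{3-2e+2e(2e-1)\ln\frac{2e}{2e-1}}{3e-1}=0.34468\ldots.
\]
The constant is tight, even among instances with a unique optimal pair of prices.
\end{restatable}

\xhdr{Proof overview of Theorem~\ref{thm:posted}.}
Let $x$ and $y$ be the two acceptance probabilities. The first-order conditions force $x,y\le1/2$ and $xy\ge1/(4e)$. We bound separately the contributions of the levels below, between and above the prices. The worst case has $x=1/2$ and $y=1/(2e)$, with the heaviest possible upper tail and the lightest possible lower tail. The formal proof is in Appendix~\ref{apx:posted}.

\section{Conclusions and Future Work}

With MHR traders, a profit-maximizing broker realizes exactly $1/e$ of the first-best gains from trade in the worst bilateral instance. Nearly all of this guarantee survives in matching markets, but it drops to $1/e^2$ under general downward-closed constraints.

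We have not closed the gap between $1/(e-1)^2$ and $1/e$ for matching markets, even for double auctions. We conjecture that $1/e$ is the answer. It would also be interesting to know whether Theorem~\ref{thm:two} holds for any number of variables.

\appendix

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:single}}\label{apx:single}

\lemSingle*

\begin{proof}
Fix $t<\bar v$. The function $(V(a)-t)e^{-a}$ is positive somewhere and tends to zero as $a\to\infty$, so it attains a positive maximum. Its right derivative is $(t-\phi(a))e^{-a}$. Since $\phi$ is nondecreasing and takes the value $t$ at most once, the maximizer is unique, with $\phi<t$ to its left and $\phi>t$ to its right. Integrating the derivative over $(a(t),\infty)$ completes (i).

Taking one-sided limits in (i) shows that $r(t)$ is at least the right derivative of $V$ at $a(t)$. If $a(t)>0$, it is also at most the left derivative. Concavity gives (ii).

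For $t<u<\bar v$ we have $a(t)\le a(u)$. Applying (ii) at both points gives
\[
r(u)\,(a(u)-a(t))\le p(u)-p(t)\le r(t)\,(a(u)-a(t)).
\]
So $p(u)\ge p(t)$. If $a(u)>a(t)$, the display gives $r(u)\le r(t)$. Otherwise $p(u)=p(t)$, and again $r(u)\le r(t)$. Since $p(t)-r(t)=t$, both functions are $1$-Lipschitz. As $r$ is positive and continuous, the display also gives the rest of (iii).

For $t\ge\bar v$, all terms in (iv) and (v) vanish, so let $t<\bar v$. Note that $p(u)\to\bar v$ as $u\uparrow\bar v$, because $u<p(u)\le\bar v$. The substitution $a=a(u)$ then gives (iv):
\[
\E[(v-\phi)\one\{\phi>t\}]=\int_{a(t)}^\infty e^{-a}\dd V(a)=\int_t^{\bar v}P(u)\dd p(u).
\]

By (ii), $S(z)\le P(t)e^{(p(t)-z)/r(t)}$ for every $z$. Taking $z=t$ gives $S(t)\le eP(t)$. Integrating over $z$ gives
\[
\int_t^{p(t)}S\le(e-1)r(t)P(t)=(e-1)\int_t^\infty P.
\]
By (i), $\E[(\phi-p(t))\one\{\phi>t\}]=0$. Together with (iv), this gives
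\[
\int_{p(t)}^\infty S=\E[(v-p(t))\one\{\phi>t\}]=\int_t^\infty Pg.
\]
Adding the last two displays proves (v).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{apx:two}

\thmTwo*

We first fix a normalization. Write $v_k=V_k(A_k)$. Subtracting $V_k(0)\ge0$ from $v_k$ only lowers $\phi_k$, so assume $V_k(0)=0$. If both functions vanish identically, the theorem is trivial. Otherwise, let $(\alpha_1,\alpha_2)\in[0,\infty)^2$ maximize $(V_1(a)+V_2(b))e^{-a-b}$, and put $t_k=V_k(\alpha_k)$. Scale both variables by a common factor so that $t_1+t_2=1$. Then
\begin{equation}\label{eq:opt}
(V_1(a)+V_2(b))\,e^{\alpha_1-a}e^{\alpha_2-b}\le1\qquad\text{for all }a,b\ge0.
\end{equation}
Each $\alpha_k$ maximizes $(V_k(a)+1-t_k)e^{-a}$. In the notation of Lemma~\ref{lem:single}, this says
\[
a_k(t_k-1)=\alpha_k,\qquad p_k(t_k-1)=t_k,\qquad r_k(t_k-1)=1.
\]
Lemma~\ref{lem:single}(ii) at $a=0$ gives $d_k:=t_k-\alpha_k\ge0$. Put $d=d_1+d_2$, so that $e^{-\alpha_1-\alpha_2}=e^{d-1}$.

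Let $U_k=\{A_k>\alpha_k\}$ and $Z_k=\phi_k-t_k$. By Lemma~\ref{lem:single}(i), $Z_k>-1$ on $U_k$, and $\E[Z_k\mid U_k]=0$. Define
\[
\mu_k=\E[Z_k^+\mid U_k]=\E[Z_k^-\mid U_k],\qquad\mu=\min\{\mu_1,\mu_2\}.
\]
The event of interest is $W=\{\phi_1+\phi_2\ge0\}=\{Z_1+Z_2\ge-1\}$. The next two lemmas bound its probability inside and outside $U_1\cap U_2$.

\begin{lemma}\label{lem:inside}
$\Pr[W\cap U_1\cap U_2]\ge e^{d-1}e^{-\mu}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:single}(ii), $V_2'\le1$ on $(\alpha_2,\infty)$. For $u\in(0,1)$, concavity gives $V_2(\alpha_2+u)\ge t_2+uV_2'(\alpha_2+u)$. Hence
\[
\phi_2(\alpha_2+u)\ge t_2-(1-u)V_2'(\alpha_2+u)\ge t_2+u-1.
\]
So on $U_1$, the event $W$ occurs whenever $A_2>\alpha_2+Z_1^-$. By independence and Jensen's inequality,
\[
\Pr[W\mid U_1\cap U_2]\ge\E[e^{-Z_1^-}\mid U_1]\ge e^{-\mu_1}.
\]
The same bound holds with $\mu_2$ by symmetry.
\end{proof}

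\begin{lemma}\label{lem:outside}
There are $J_1,J_2\ge0$ such that
\[
\Pr[W\cap U_1\cap U_2^c]\ge e^{d-1}J_2,\qquad\Pr[W\cap U_1^c\cap U_2]\ge e^{d-1}J_1,
\]
and $(1+d_k)J_k\ge t_k\mu-d_k$ for $k=1,2$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to construct $J_2$. For $x\ge0$, describe the first variable by
\[
\pi(x)=\Pr[Z_1>x\mid U_1],\qquad R(x)=\int_x^\infty\pi.
\]
Then $R(0)=\mu_1$ and $R(\infty)=0$. If $t_1+x<\bar v_1$, Lemma~\ref{lem:single}(i) gives
\begin{equation}\label{eq:piR}
\pi(x)=e^{\alpha_1-a_1(t_1+x)},\qquad R(x)=r_1(t_1+x)\,\pi(x).
\end{equation}
Otherwise $\pi(x)=R(x)=0$. Since $r_1$ is nonincreasing and $r_1(t_1-1)=1$, we have $R\le\pi$.

Describe the second variable at the level $-t_1-x=t_2-1-x$ by
\[
b(x)=a_2(-t_1-x),\qquad w(x)=p_2(-t_1-x),\qquad s(x)=r_2(-t_1-x),\qquad q(x)=e^{\alpha_2-b(x)}.
\]
At $x=0$, these equal $\alpha_2$, $t_2$, $1$ and $1$. By Lemma~\ref{lem:single}(iii) they are locally Lipschitz, $w$ is nonincreasing, and $s$ and $q$ are nondecreasing. In particular, $0\le w\le1\le s$. Since $s=w+t_1+x$, we have almost everywhere
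\begin{equation}\label{eq:ode}
s'=1+w',\qquad b'=w'/s,\qquad q'=-qw'/s.
\end{equation}

If $Z_1=x>0$, then $W\cap U_2^c$ occurs whenever $b(x)<A_2\le\alpha_2$. This has probability $e^{-\alpha_2}(q(x)-1)$. So the required probability bound holds with
\[
J_2=\E[q(Z_1^+)-1\mid U_1]=\int_0^\infty\pi q'.
\]

We need three estimates. First, Lemma~\ref{lem:single}(ii) at $a=0$ gives $w/s-b\ge0$. This function starts at $d_2$, and its derivative is $-ws'/s^2$ by \eqref{eq:ode}. Therefore
\begin{equation}\label{eq:e1}
\int_0^\infty\frac{ws'}{s^2}\le d_2.
\end{equation}
Second, $(w-b)'=w'(1-1/s)\le0$, so $w-w/s\le w-b\le d_2$. Together with $R\le\pi$ and $w\le s$, this gives
\begin{equation}\label{eq:e2}
w\pi+(1-w/s)R\le(1+d_2)\pi.
\end{equation}
Third, if $\pi(x)>0$, then $s(x)+r_1(t_1+x)=V_2(b(x))+V_1(a_1(t_1+x))$. So \eqref{eq:opt} and \eqref{eq:piR} give
\begin{equation}\label{eq:e3}
q\,(s\pi+R)\le1.
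\end{equation}
This also holds when $\pi(x)=0$.

Now consider the potential $\Phi=wqR/s$. It is locally Lipschitz and $\Phi(0)=t_2\mu_1$. Also $\Phi(\infty)=0$, because $wq/s\le e^{\alpha_2}$. Using $qw'/s=-q'$ and then $1=s'+sq'/q$, we compute
\begin{align*}
-\Phi'&=\frac{wq\pi}{s}+\Big(1-\frac ws\Big)Rq'+\frac{wqRs'}{s^2}\\
&=\Big(w\pi+\Big(1-\frac ws\Big)R\Big)q'+q\,(s\pi+R)\,\frac{ws'}{s^2}\\
&\le(1+d_2)\,\pi q'+\frac{ws'}{s^2},
\end{align*}
where the inequality follows from \eqref{eq:e2} and \eqref{eq:e3}. Integrating and using \eqref{eq:e1} gives $t_2\mu_1\le(1+d_2)J_2+d_2$. Since $\mu\le\mu_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemmas~\ref{lem:inside} and~\ref{lem:outside}, together with $t_1+t_2=1$, give
\[
\Pr[W]\ge e^{d-1}\big(e^{-\mu}+J_1+J_2\big),\qquad(1+d)(J_1+J_2)\ge\mu-d.
\]
If $\mu\le d$, the first inequality already gives $\Pr[W]\ge1/e$. If $\mu>d$, then
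\[
J_1+J_2\ge\frac{\mu-d}{1+d}\ge(\mu-d)e^{-d}\ge e^{-d}-e^{-\mu},
\]
and again $\Pr[W]\ge1/e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bilateral}}\label{apx:bilateral}

\thmBilateral*

\begin{proof}
By Lemma~\ref{lem:myerson} and the remark after it, we may assume that trade occurs exactly when $\phi\ge\psi$. This event implies $v\ge c$, so
\[
\GFT=\int\Pr[\phi\ge\psi,\ c<t<v]\dd t,\qquad\FB=\int\Pr[c<t<v]\dd t.
\]
Fix $t$ with $\Pr[c<t<v]>0$ and condition on this event. Then $v-t$ and $t-c$ are independent nonnegative MHR variables, with virtual values $\phi-t$ and $t-\psi$. Theorem~\ref{thm:two} gives $\Pr[\phi\ge\psi\mid c<t<v]\ge1/e$. Integrating over $t$ proves the guarantee.

For tightness, take Example~\ref{ex:running} with $T=1$. The virtual value is $A-1<0$ if $A<1$, and is $1$ otherwise. The virtual cost is $2-A'>1$ if $A'<1$, and is $0$ otherwise. So trade occurs exactly when $A,A'\ge1$. This gives $\GFT=e^{-2}$, while $\FB=e^{-1}$.

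To remove the atoms, let $V_\varepsilon(a)=\min\{a,1\}+\varepsilon(1-e^{-a})$, and take $v=V_\varepsilon(A)$ and $c=1+\varepsilon-V_\varepsilon(A')$. As $\varepsilon\to0$, types and virtual types converge almost surely to those above, for which $\phi\ne\psi$. By bounded convergence, $\GFT/\FB\to1/e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matching}}\label{apx:matching}

\thmMatching*

For a set $X$ of traders, let $\nu(X)$ be the size of a maximum matching in the subgraph induced by $X$. A trader $k$ is \emph{essential in $X$} if $k\in X$ and $\nu(X-k)<\nu(X)$. Define
\[
X_t=\{i\in\cB:\phi_i>t\}\cup\{j\in\cS:\psi_j<t\}.
\]
For a buyer $i$, let $g_i$ be her pass-through rate. For a seller $j$, let $g_j(t)$ be the pass-through rate of $-c_j$ at $-t$. Statements about sellers follow from those about buyers by negating all types and exchanging the two sides.

\begin{lemma}\label{lem:levels}
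An essential buyer stays essential when other buyers are removed or sellers are added, and symmetrically for sellers. Moreover,
\[
\GFT\ge\E\int\Big(\nu(X_t)+\sum_{k\text{ essential in }X_t}g_k(t)\Big)\dd t.
\]
\end{lemma}

\begin{proof}
Call a set of traders independent if they can be given distinct items, where a seller may receive only her own item and a buyer only the item of an adjacent seller. This defines a transversal matroid \citep{EF65}. Its bases have size $|\cS|$. They are the sets $B_M$ that consist of the matched buyers and the unmatched sellers of a matching $M$.

For a set $X$, put $H(X)=(X\cap\cB)\cup(\cS\setminus X)$. Then
\[
\rk\,H(X)=\nu(X)+|\cS\setminus X|.
\]
Indeed, within $H(X)$, items of sellers in $X$ can go only to buyers in $X$, and each remaining item can go to its owner. So a buyer $i\in X$ is essential exactly when $i$ is not spanned by $H(X)-i$. Removing other buyers or adding sellers shrinks $H(X)$, which proves the first claim.

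Give each trader her virtual type as a weight. The virtual surplus of $M$ is the weight of $B_M$ minus the weight of $\cS$. So the broker's matching $M$ gives a maximum-weight base. If $t$ is not a weight, then $H_t=H(X_t)$ is the set of traders with weight above $t$. By the greedy property of matroids, $B_M\cap H_t$ is a base of $H_t$. Since $|B_M|=|\cS|$, it follows that
\begin{equation}\label{eq:profit}
\sum_{ij\in M}(\phi_i-\psi_j)=\int\big(|B_M\cap H_t|-|\cS\cap H_t|\big)\dd t=\int\nu(X_t)\dd t.
\end{equation}
It also follows that $M$ covers every buyer who is essential in $X_t$ for such a $t$.

Now fix a buyer $i$ and all other types. By the first claim, the levels $t$ at which $i$ is essential in $X_t\cup\{i\}$ form a possibly empty upper ray. Its endpoint $\theta\in(-\infty,\infty]$ does not depend on $v_i$, and $i$ trades whenever $\phi_i>\theta$. By Lemma~\ref{lem:single}(iv), with expectations over $v_i$,
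\[
\E[(v_i-\phi_i)\one\{i\text{ trades}\}]\ge\int_\theta^\infty P_ig_i=\E\int g_i(t)\one\{i\text{ essential in }X_t\}\dd t.
\]
The symmetric bound holds for each seller. Since $v_i-c_j=(\phi_i-\psi_j)+(v_i-\phi_i)+(\psi_j-c_j)$, adding these bounds to the expectation of \eqref{eq:profit} proves the lemma.
\end{proof}

For an edge $ij$, define its \emph{share} at level $t$ by
\begin{align*}
\chi_{ij}(t)=\one\{i,j\in X_t\}&+\one\{i\text{ essential in }X_t\}\Big(g_i(t)+\tfrac12\one\{j\notin X_t\}\Big)\\
&+\one\{j\text{ essential in }X_t\}\Big(g_j(t)+\tfrac12\one\{i\notin X_t\}\Big).
\end{align*}

\begin{lemma}\label{lem:share}
$\GFT\ge\E\sum_{ij\in M^*}\int\chi_{ij}(t)\dd t$.
\end{lemma}

\begin{proof}
Let $K$ be the set of edges of $M^*$ with both endpoints in $X_t$. Use augmenting paths to turn $K$ into a maximum matching of $X_t$. The result covers every endpoint of $K$. Being maximum, it also covers every essential trader. Hence
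\[
2\nu(X_t)\ge2|K|+\#\{\text{essential traders not covered by }K\}.
\]
So $\sum_{ij\in M^*}\chi_{ij}(t)$ is at most the integrand in Lemma~\ref{lem:levels}.
\end{proof}

\begin{lemma}\label{lem:rect}
Fix an edge $ij$ and all other types. There are an upper ray $I$ and a lower ray $J$, each possibly empty or the whole line, such that whenever $v_i>c_j$, we have $ij\in M^*$ if and only if $v_i\in I$ and $c_j\in J$.
\end{lemma}

\begin{proof}
Divide the matchings into five classes: those that contain $ij$; those that cover neither endpoint; those that cover $i$ but not $j$; those that cover $j$ but not $i$; and those that cover both by other edges. Within a class, changing $(v_i,c_j)$ shifts all gains equally. So the preferred member of each nonempty class is fixed.

The best gains in the first class exceed those in the second by $v_i-c_j>0$. The comparison of the first class with the third depends only on $c_j$, and improves as $c_j$ falls. Its comparison with the fourth depends only on $v_i$, and improves as $v_i$ rises. Its comparison with the fifth depends on neither.
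\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Put $\lambda=e-1$. Fix an edge $ij$ and all other types. By Lemma~\ref{lem:share}, it suffices to compare the first-best gains of this edge with its share, in expectation over $(v_i,c_j)$. Take $I,J$ from Lemma~\ref{lem:rect}, and write
\begin{align*}
S(t)&=\Pr[v_i\in I,\ v_i>t],&P(t)&=\Pr[v_i\in I,\ \phi_i>t],&g&=g_i,\\
F(t)&=\Pr[c_j\in J,\ c_j<t],&Q(t)&=\Pr[c_j\in J,\ \psi_j<t],&h&=g_j.
\end{align*}
Edges of $M^*$ have nonnegative gains, so $\E[(v_i-c_j)\one\{ij\in M^*\}]=\int SF$. We may assume that $I$ and $J$ have positive probability.

\xhdr{Single-trader inequalities.}
Conditioning on $v_i\in I$ amounts to conditioning on $A_i>a_0$ for some $a_0$. This replaces the monopoly price $p(t)$ by $\max\{p(t),V(a_0)\}$, so the new pass-through rate is at most $g$ almost everywhere. The same holds for the seller. Applying Lemma~\ref{lem:single}(v) to the conditioned traders gives $P\le S\le eP$ and $Q\le F\le eQ$. Writing a monotone function as a mixture of indicators of rays, we also get, for bounded $\omega\ge0$,
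\begin{align}
\int\omega S&\le\int\omega(\lambda+g)P&&\text{if $\omega$ is nondecreasing,}\label{eq:buyer}\\
\int\omega F&\le\int\omega(\lambda+h)Q&&\text{if $\omega$ is nonincreasing.}\label{eq:seller}
\end{align}
Since $\lambda(1+1/e)/2=\sinh1>1$, we have
\begin{equation}\label{eq:avg}
S\le\tfrac\lambda2(S+P),\qquad F\le\tfrac\lambda2(F+Q).
\end{equation}

\xhdr{Lower bounding the share.}
Let $Y_t=X_t\setminus\{i,j\}$, which is determined by the fixed types. In the extended reals, define
\[
t_-=\sup\{t:j\text{ essential in }Y_t+j\},\qquad t_+=\max\big\{t_-,\ \inf\{t:i\text{ essential in }Y_t+i\}\big\}.
\]
We use the first claim of Lemma~\ref{lem:levels}. If $t<t_-$, then $j$ is essential in $X_t$ whenever $j\in X_t$. If $t>t_+$, then $i$ is essential in $X_t$ whenever $i\in X_t$. If $t_-<t<t_+$, then
\[
\nu(Y_t+i)=\nu(Y_t+j)=\nu(Y_t)<\nu(Y_t+i+j),
\]
because $ij$ is an edge. In this case both are essential whenever both lie in $X_t$.

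By Lemma~\ref{lem:rect}, the event $\{v_i\in I,\ c_j\in J,\ c_j<t<v_i\}$ implies $ij\in M^*$. Restricting to this event gives $\E[\chi_{ij}(t)\one\{ij\in M^*\}]\ge m(t)$, where
\[
m=\begin{cases}
\frac12(S+P)Q+SQh&\text{for }t<t_-,\\[2pt]
PQ(1+g+h)&\text{for }t_-<t<t_+,\\[2pt]
\frac12P(F+Q)+PFg&\text{for }t>t_+.
\end{cases}
\]

\xhdr{Upper bounding the first best.}
Let $\omega$ equal $0$ for $t\le t_-$, $\lambda Q$ for $t_-<t\le t_+$, and $\frac\lambda2(F+Q)$ for $t>t_+$. This function is nondecreasing. We have
\begin{align*}
\int SF&\overset{(a)}{\le}\int_{t<t_+}SQ(\lambda+h)+\int_{t>t_+}SF\\
&\overset{(b)}{\le}\int_{t<t_+}SQh+\lambda\int_{t<t_-}SQ+\int\omega S\\
&\overset{(c)}{\le}\int_{t<t_+}SQh+\lambda\int_{t<t_-}SQ+\int\omega(\lambda+g)P.
\end{align*}
Here (a) is \eqref{eq:seller} with weight $S\cdot\one\{t<t_+\}$, (b) uses \eqref{eq:avg}, and (c) is \eqref{eq:buyer}. The total integrand in the last line is at most $\lambda^2m$ on each of the three intervals:
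\begin{itemize}
\item For $t<t_-$, it equals $SQh+\lambda SQ$, and we use \eqref{eq:avg}.
\item For $t_-<t<t_+$, it equals $SQh+\lambda^2PQ+\lambda PQg$, and we use $S\le eP\le\lambda^2P$.
\item For $t>t_+$, it equals $\frac{\lambda^2}2P(F+Q)+\frac\lambda2P(F+Q)g$, and we use $Q\le F$.
\end{itemize}
Thus $\int SF\le\lambda^2\int m$. Averaging over the other types and summing over edges gives $\FB\le\lambda^2\,\GFT$.

\xhdr{Deterministic costs.}
In this case $F=Q$ and $h=0$, so $m=PQ(1+g)$ for almost every $t>t_-$. For $t<t_-$, \eqref{eq:avg} gives $SF\le\lambda m$. Inequality \eqref{eq:buyer} with weight $Q\cdot\one\{t>t_-\}$ gives $\int_{t>t_-}SF\le\lambda\int_{t>t_-}m$. Hence $\FB\le\lambda\,\GFT$.

Tightness already holds on one edge, as shown by \citet{Fei22}. Take $c=0$ and $v=\min\{A,1\}$. Then $\FB=1-1/e$, and trade occurs only when $v=1$, so $\GFT=1/e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dc}}\label{apx:dc}

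\thmDC*

\begin{proof}
The edges of $M^*$ with $\phi_i\ge\psi_j$ form a feasible matching. By Lemma~\ref{lem:myerson},
\[
\GFT\ge\E\sum_{ij\in M^*}(\phi_i-\psi_j)^+.
\]
Fix an edge $ij$ and all other types, and let $A_i,A_j$ be the exponential variables that generate $v_i$ and $-c_j$. The event $ij\in M^*$ is preserved when $A_i$ or $A_j$ increases, because no matching gains more than $M^*$ does. By concavity, $\phi(a+1)\ge V(a)$ for every MHR variable. Restricting to $A_i,A_j>1$ and shifting both variables by one therefore gives
\[
\E[(\phi_i-\psi_j)^+\one\{ij\in M^*\}]\ge e^{-2}\,\E[(v_i-c_j)\one\{ij\in M^*\}].
\]
Summing over edges proves the guarantee.

For tightness, consider Example~\ref{ex:running} with $T\ge2$. For $0<t<T$, we have $\Pr[\phi>t]=e^{-\min\{t+1,T\}}$ and $\Pr[\psi<t]=e^{-\min\{T-t+1,T\}}$. Integrating their product gives
\[
\Pi:=\E[(\phi-\psi)^+]=(T+2e-4)e^{-T-2}.
\]
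Take $n$ disjoint independent copies of this edge. Add one special edge with deterministic cost $0$ and value $(1+\varepsilon)n\Pi$. The feasible matchings are the sets of copies, and the special edge alone. By the law of large numbers, the broker selects the special edge with probability $1-o(1)$ as $n\to\infty$. Thus $\GFT\le(1+\varepsilon)n\Pi+o(n)$, while $\FB\ge nTe^{-T}$. Letting $n\to\infty$, then $\varepsilon\to0$ and $T\to\infty$, gives the ratio $1/e^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:posted}}\label{apx:posted}

\thmPosted*

For $0<y\le1/2$, define
\[
\Lambda(y)=\frac{(1-y)\big(-\ln(1-y)-y\big)}{y^2}=\frac12-\sum_{k\ge1}\frac{y^k}{(k+1)(k+2)}.
\]
Then $\rho=\big(2+\Lambda(\frac1{2e})\big)/(3e-1)$, and the series gives $0.344<\rho<0.345$.

\begin{lemma}\label{lem:gamma}
The function $\Gamma(y)=\frac{2+\Lambda(y)}{4e}-\rho\big(\frac34-\frac y2\big)$ vanishes at $\frac1{2e}$ and is nonnegative on $[\frac1{2e},\frac12]$.
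\end{lemma}

\begin{proof}
The first claim is the formula for $\rho$. Since $\frac{k}{(k+1)(k+2)}\le\frac16$ for all integers $k\ge1$, we have $\Lambda'(y)\ge-\frac1{6(1-y)}\ge-\frac13$. Hence $\Gamma'\ge\frac\rho2-\frac1{12e}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posted}]
Write $S=1-F$. In the interior of the support, monotonicity of $S/f$ rules out downward jumps of $f$, and monotonicity of $F/f$ rules out upward jumps. So $f$ is continuous there. Optimal prices have $q<p$ and $F(q),S(p)>0$, so both are interior. After scaling, the first-order conditions read
\[
S(p)/f(p)=F(q)/f(q)=p-q=1.
\]
Put $x=S(p)$ and $y=F(q)$. Reflecting the distribution exchanges $x$ and $y$, and we will not use nonnegativity of types, so assume $x\ge y$.

We have $\GFT_{\rm post}=xy+y\int_p^\infty S+x\int_{-\infty}^qF$ and $\FB=\int SF$. Let $r(u)$ be the value of $S/f$ at the point where $S=u$, and let $s(u)$ be the value of $F/f$ at the point where $F=u$. Changing variables gives
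\begin{equation}\label{eq:split}
\GFT_{\rm post}-\rho\,\FB=xy-\rho\int_q^pSF+T_++T_-,
\end{equation}
where
\[
T_+=\int_0^x(y-\rho+\rho u)\,r(u)\dd u,\qquad T_-=\int_0^y(x-\rho+\rho u)\,s(u)\dd u.
\]
On these ranges, $r$ and $s$ are nondecreasing and take values in $[0,1]$.

\xhdr{Levels between the prices.}
On $[q,p]$ we have $f\le\min\{F,S\}$. At $p$ this gives $x\le1-x$, so $y\le x\le1/2$. Substituting $u=F(t)$,
\[
1=p-q\ge\int_y^{1-x}\frac{\dd u}{\min\{u,1-u\}}=-\ln(4xy).
\]
Thus $\kappa:=4exy\ge1$, and in particular $y\ge1/(2e)$. Since $SF\le1/4$, the same substitution gives
\begin{equation}\label{eq:mid}
\int_q^pSF\le\frac14-\int_y^{1-x}\frac{\frac14-u(1-u)}{\min\{u,1-u\}}\dd u=\frac{\ln\kappa}4+\frac34-\Big(x-\frac{x^2}2\Big)-\Big(y-\frac{y^2}2\Big).
\end{equation}

\xhdr{The two tails.}
Chebyshev's integral inequality for nondecreasing functions gives
\[
T_+\ge\Big(y-\rho+\frac{\rho x}2\Big)\int_0^xr,\qquad T_-\ge\Big(x-\rho+\frac{\rho y}2\Big)\int_0^ys.
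\]
Since $x\ge y$,
\[
x+\frac{\rho y}2\ge\Big(1+\frac\rho2\Big)\frac{x+y}2\ge\Big(1+\frac\rho2\Big)\frac1{2\sqrt e}>0.35>\rho.
\]
So $T_-\ge0$. If $y-\rho+\rho x/2\ge0$, then also $T_+\ge0$, and \eqref{eq:split} is at least $\frac1{4e}-\frac\rho4>0$.

Otherwise, $\int_0^xr\le x$ gives $T_+\ge xy-\rho(x-x^2/2)$. Note that $2xy-\frac\rho4\ln\kappa=\frac\kappa{2e}-\frac\rho4\ln\kappa\ge\frac1{2e}$. Combining these bounds with \eqref{eq:split} and \eqref{eq:mid},
\begin{equation}\label{eq:last}
\GFT_{\rm post}-\rho\,\FB\ge\frac1{2e}+T_--\rho\Big(\frac34-y+\frac{y^2}2\Big).
\end{equation}

If $x<\rho$, then $y\ge1/(4ex)>1/4$. The right side of \eqref{eq:last} is then at least $\frac1{2e}-\frac{17}{32}\rho>0$.

If $x\ge\rho$, the coefficient of $s(u)$ in $T_-$ is nonnegative. Below $q$ we have $S/f\ge(1-y)/y$, so $s(u)\ge\frac{1-y}y\cdot\frac u{1-u}$. Therefore
\[
T_-\ge xy\,\Lambda(y)-\rho\,\frac{y(1-y)}2\ge\frac{\Lambda(y)}{4e}-\rho\,\frac{y(1-y)}2.
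\]
The right side of \eqref{eq:last} is then at least $\Gamma(y)$, which is nonnegative by Lemma~\ref{lem:gamma}. This proves the guarantee.

\xhdr{Tightness.}
Let $y=1/(2e)$, $t_0=\frac{1-y}y\ln(1-y)<0$ and $0<\varepsilon<1$. Define
\[
F(t)=\begin{cases}
1-(1-y)e^{-ty/(1-y)}&\text{for }t_0\le t\le0,\\
ye^t&\text{for }0\le t\le1,\\
1-\frac12\big(1-\varepsilon(t-1)\big)^{1/\varepsilon}&\text{for }1\le t\le1+1/\varepsilon.
\end{cases}
\]
Translating by $-t_0$ makes the types nonnegative and changes no gains. On the three pieces, $S/f$ equals $(1-y)/y$, $(1-F)/F$ and $1-\varepsilon(t-1)$. So it is nonincreasing, exceeds $1$ for $t<1$, and is below $1$ for $t>1$. The function $F/f$ is nondecreasing, is below $1$ for $t<0$, equals $1$ on $[0,1]$, and exceeds $1$ for $t>1$. Hence Assumption~\ref{asp:sym} holds.

Optimal prices satisfy $S(p)/f(p)=F(q)/f(q)=p-q>0$. If $p>1$, this common value is below $1$, which forces $q<0$ and so $p-q>1$, a contradiction. If $p<1$, it exceeds $1$, which forces $q>1>p$, again a contradiction. So the unique optimum is $(p,q)=(1,0)$, with $x=1/2$ and $\kappa=1$.

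For this instance, \eqref{eq:mid} and the last bound on $T_-$ hold with equality. Also $r(u)=(2u)^\varepsilon\to1$ as $\varepsilon\to0$, so $T_+\to xy-\rho(x-x^2/2)$. Thus $\GFT_{\rm post}-\rho\,\FB\to\Gamma(\frac1{2e})=0$. Since $\FB$ stays bounded away from zero, the ratio tends to $\rho$.
\end{proof}

\end{document}
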